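\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{plain}\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\xd}{x^\dagger}
\newcommand{\ud}{u^\dagger}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Injectivity alone gives a linear convergence rate or none at all: a dichotomy for convex regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}



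\maketitle

\begin{abstract}
For an arbitrary convex penalty we determine the solutions at which Tikhonov regularization converges with an order that does not depend on the operator.
Only two cases occur. Either the error is $\cO(\delta)$ for all injective operators, including nonlinear ones with injective derivative, or a generic injective operator misses any prescribed rate under every parameter choice.
A corresponding alternative holds for arbitrary reconstruction methods.
We decide which case occurs for the common penalties, in particular for every total variation in the plane, and we obtain a linear rate for $\ell^1$-regularization of Calder\'on's problem.
\end{abstract}

\section{Setting and main theorems}\label{sc:setting}

Let $Z$ be a separable real Banach space, let $X$ be a linear subspace of the dual $Z^\ast$, and let $J:X\to[0,\infty)$ be a convex functional with weak* compact sublevel sets. Errors are measured in the norm $\|\cdot\|$ of $Z^\ast$. The model case is $Z=c_0$, $X=\ell^1$, $J=\|\cdot\|_{\ell^1}$.

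Let $F$ map a set $\cD\subseteq X$ into a real Banach space $Y$. To recover $\xd\in\cD$ from data $y^\delta$ with $\|y^\delta-F(\xd)\|_Y\leq\delta$ one solves
\begin{equation}\label{eq:tikh}
\|F(x)-y^\delta\|_Y^p+\alpha J(x)\to\min_{x\in\cD}
\end{equation}
for a fixed $p>1$. Our statements concern every minimizer $x_\alpha^\delta$. We exclude the degenerate case that $\xd$ minimizes $J$. In the upper bounds, $\alpha>0$ is chosen a priori with $c_1\delta^{p-1}\leq\alpha\leq c_2\delta^{p-1}$ for fixed $c_1,c_2>0$, or it satisfies the discrepancy principle
\begin{equation}\label{eq:dp}
\delta\leq\|F(x_\alpha^\delta)-y^\delta\|_Y\leq\tau\delta
\end{equation}
for a fixed $\tau\geq1$.

For a linear operator $F=A$, convergence rates classically rest on the source condition of \cite{BO04}, which asks for some $\eta\in Y^\ast$ with
\begin{equation}\label{eq:sc}
J(x)-J(\xd)\geq\la\eta,A(x-\xd)\ra\qquad\text{for all }x\in X,
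\end{equation}
or on its variational relatives \cite{HKPS07}. Such conditions couple the operator to the unknown solution and can seldom be checked. For nonlinear $F$ they usually come with restrictions on the nonlinearity. In $\ell^1$-regularization the source condition is tied to the linear rate \cite{GHS11}. Flemming and Gerth \cite{FG18} discovered that there it need not be assumed: if $\xd$ has finitely many nonzero components, the error is $\cO(\delta)$ for every injective weak*-to-weak continuous operator.

This was extended to weak*-to-weak* continuity in \cite{GH17}. In \cite{Fle17} it is shown that very general problems satisfy some variational source condition, but the resulting rate depends on the operator in an unspecified way. The sharp $\ell^1$-rates in \cite{MH21,RBHR26} require quantitative estimates for the operator. For total variation, the error analysis in \cite{BO04,IMS18,DDP23} assumes a source condition, and Holler and Wirth \cite{HW22} verify one for a particular anisotropy and a particular operator.

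We ask for which penalties and solutions the phenomenon of \cite{FG18} occurs, whether it extends to nonlinear problems, and whether injectivity can guarantee a slower rate where it does not guarantee the linear one.

First we say what injectivity means. For a linear operator $A:X\to Y$ put
\begin{equation*}
\cR_A:=\{\psi\in Z:\text{there is $c$ with }|\la\psi,x\ra|\leq c\|Ax\|_Y\text{ for all }x\in X\}.
\end{equation*}
By the Hahn--Banach theorem these are the $\psi\in Z$ which act on $X$ as $\la\eta,A\,\cdot\,\ra$ for some $\eta\in Y^\ast$. We call $A$ \emph{$Z$-injective} if $\cR_A$ is dense in $Z$. Again by Hahn--Banach, every injective weak*-to-weak continuous operator on $Z^\ast$ has this property. We call $F$ \emph{injective at $\xd$} if the following two conditions hold.
\begin{itemize}
\item[(F1)] If $x_n\in\cD$, $\sup_nJ(x_n)<\infty$ and $F(x_n)\to F(\xd)$, then $x_n\to\xd$ weak*.
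\item[(F2)] There is a $Z$-injective linear operator $A$ such that
\[
\|F(x)-F(\xd)-A(x-\xd)\|_Y=o(\|x-\xd\|)\qquad\text{as $x\to\xd$ in $\cD$.}
\]
\end{itemize}
A $Z$-injective linear operator satisfies both. By compactness, (F1) holds if $\cD$ is weak* closed and $F$ is injective and sequentially weak*-to-weak continuous.

\begin{definition}\label{def:sparse}
The element $\xd$ is \emph{$J$-sparse} if there are finitely many $\psi_1,\ldots,\psi_m\in Z$ such that
\begin{equation}\label{eq:sparse}
\|x-\xd\|\leq\sum_{j=1}^m|\la\psi_j,x-\xd\ra|\qquad\text{for all $x\in X$ with }J(x)\leq J(\xd).
\end{equation}
\end{definition}

No operator appears in this definition. It is a property of the cone of descent directions, which also governs recovery in finite dimensions \cite{CRPW12}. Cones satisfying an inequality like \eqref{eq:sparse} are known in nonsmooth analysis as weak* locally compact cones \cite{Loe92}.

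For lower bounds we use the Banach space $\cK$ of sequences $(\psi_k)_{k\in\N}$ in $Z$ with norm $(\sum_k\|\psi_k\|_Z^2)^{1/2}<\infty$. We identify such a sequence with the operator
\[
A:Z^\ast\to\ell^2,\qquad Ax=(\la\psi_k,x\ra)_{k\in\N}.
\]
It is compact and weak*-to-weak continuous, so \eqref{eq:tikh} has minimizers for $F=A$ and $\cD=X$. A statement holds for \emph{generic} $A\in\cK$ if it holds on a countable intersection of dense open sets. A \emph{rate function} is any $\varphi:(0,\infty)\to(0,\infty)$ with $\varphi(t)\to0$ as $t\to0$.

\begin{theorem}\label{th:main}
\begin{itemize}
\item[(a)] Let $\xd$ be $J$-sparse and let $F$ be injective at $\xd$. Then the operator $A$ in (F2) satisfies the source condition \eqref{eq:sc}. For both parameter choices there is a constant $c$ with
\[
\|x_\alpha^\delta-\xd\|\leq c\,\delta\qquad\text{for all sufficiently small }\delta>0.
\]
\item[(b)] Let $\xd$ not be $J$-sparse and let $\varphi$ be a rate function. Then a generic $A\in\cK$ is injective and violates \eqref{eq:sc}, and there are noise levels $\delta_n\to0$ and data with $\|y^{\delta_n}-A\xd\|_{\ell^2}\leq\delta_n$ such that
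\[
\|x_\alpha^{\delta_n}-\xd\|>n\,\varphi(\delta_n)\qquad\text{for all $n\in\N$ and all }\alpha>0.
\]
\end{itemize}
\end{theorem}

Thus the source condition is either automatic or generically false, and a rate which holds for all injective operators can always be improved to $\cO(\delta)$. The classical examples of arbitrarily slow convergence \cite{Sch85} fix the operator and vary the solution. Here the solution is fixed.

The dichotomy is not a peculiarity of Tikhonov's method. Call a set $M\subseteq Z^\ast$ \emph{finitely determined} if there are $\psi_1,\ldots,\psi_m\in Z$ with
\[
\|x-x'\|\leq\sum_{j=1}^m|\la\psi_j,x-x'\ra|\qquad\text{for all }x,x'\in M.
\]
Such a set is a Lipschitz image of a subset of $\R^m$. A \emph{method} is any map $R:(0,\infty)\times Y\to Z^\ast$. It \emph{has rate $\varphi$ at $x$} if
\[
\sup\{\|R(\delta,y)-x\|:\|y-Ax\|_Y\leq\delta\}=\cO(\varphi(\delta))\qquad\text{as }\delta\to0.
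\]

\begin{theorem}\label{th:methods}
Let $M\subseteq X$ be a countable union of closed separable subsets of $Z^\ast$.
\begin{itemize}
\item[(a)] If $M$ is a countable union of finitely determined sets, then for each $Z$-injective $A$ some method has rate $\varphi(\delta)=\delta$ at all points of $M$.
\item[(b)] Otherwise, for each rate function $\varphi$, a generic $A\in\cK$ is injective and admits no method with rate $\varphi$ at all points of $M$.
\end{itemize}
For every $J$, the $J$-sparse elements form a countable union of finitely determined sets.
\end{theorem}

Part (a) is close to the known Lipschitz stability results for finite-dimensional sets of unknowns \cite{AV05,Bou13,AAS23}. Part (b) is a converse to them.

It remains to identify the $J$-sparse elements for given penalties. For the $\ell^1$-norm they are the finitely supported sequences. Several other penalties are settled in Section~\ref{sc:flat}. The difficult case is total variation, where we have a complete answer in the plane. Let $\Omega=(0,1)^2$ and $Z=C^1(\overline\Omega)$, so that $\|\cdot\|$ is a norm of Kantorovich--Rubinstein type. Let $X$ consist of the $u\in BV(\R^2)$ which vanish outside $\Omega$. For a norm $N$ on $\R^2$ put
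\begin{equation}\label{eq:tv}
J(u)=\int_{\R^2}N\Bigl(\frac{dDu}{d|Du|}\Bigr)\,d|Du|.
\end{equation}
The sublevel sets are compact in $L^1(\Omega)$ and hence in $Z^\ast$.

\begin{theorem}\label{th:tv}
Let $N$ be any norm on $\R^2$ and let $\ud\in X\setminus\{0\}$ have compact support in $\Omega$. Then $\ud$ is $J$-sparse for \eqref{eq:tv} if and only if the following three conditions hold.
\begin{itemize}
\item[(i)] The unit ball of $N$ is a polygon, that is, $N(v)=\sum_{k=1}^K|\theta_k\cdot v|$ with pairwise non-parallel vectors $\theta_k\neq0$.
\item[(ii)] $\ud$ is locally constant outside finitely many closed segments, each of which is parallel to some $\theta_k$.
\item[(iii)] For each $k$, the positive and the negative part of the measure $\theta_k\cdot D\ud$ have disjoint supports.
\end{itemize}
\end{theorem}

For the Euclidean norm no image is sparse, not even the indicator function of a disc. For a polygonal norm, the indicator function of a scaled and shifted copy of $\sum_k[-\theta_k,\theta_k]$ is sparse. For $N(v)=|v_1|+|v_2|$, so is every nonzero linear combination of indicator functions of axis-parallel rectangles with no two sides on a common line. A checkerboard is not.

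The closest earlier result is that of Holler and Wirth \cite{HW22}. They treat $N(v)=|v_1|+|v_2|$, finitely many Fourier coefficients, and images on a grid whose jumps keep one sign along each grid line. They obtain an $L^1$-error of the order of the square root of the noise norm, and they expect some form of their sign assumption to be necessary. Polygons as in (ii) and (iii) are relatives of the admissible polygons of crystalline geometry \cite{Tay78}.

\begin{corollary}\label{th:tvrate}
Let (i)--(iii) hold and let $A$ be $Z$-injective. Then for both parameter choices
\[
\|u_\alpha^\delta-\ud\|=\cO(\delta)\qquad\text{and}\qquad\|u_\alpha^\delta-\ud\|_{L^1(\Omega)}=\cO(\sqrt\delta).
\]
With $L^2$-data, this applies to convolution with any nonzero kernel in $L^1(\R^2)$ or $L^2(\R^2)$, and to the Radon transform restricted to an arbitrarily small interval of directions.
\end{corollary}

\begin{proof}
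The first estimate follows from Theorems~\ref{th:main} and~\ref{th:tv}. Mollifying $h=u_\alpha^\delta-\ud$ at scale $\varepsilon\leq1$ gives
\[
\|h\|_{L^1}\leq C\varepsilon J(h)+C\varepsilon^{-1}\|h\|.
\]
Since $J(h)$ stays bounded (see \eqref{eq:min} below), $\varepsilon=\sqrt\delta$ yields the second estimate.

For a kernel $\kappa$, the space $\cR_A$ contains $\kappa(-\,\cdot)\ast\eta$ for all $\eta\in C_c^\infty(\R^2)$. If $T\in Z^\ast$ annihilates these functions, then $\hat\kappa\hat T=0$. As $\hat T$ is entire, $T=0$. For the Radon transform, the $n$-th moment of the projection in direction $\omega$ is $\int u(x)(x\cdot\omega)^n\,dx$. Averages of $(x\cdot\omega)^n$ over subintervals of directions span the homogeneous polynomials of degree $n$. So $\cR_A$ contains all polynomials.
\end{proof}

Section~\ref{sc:flat} provides two tools and the simpler examples. Theorem~\ref{th:main}(a) is proved in Section~\ref{sc:rate}, where we also apply it to Calder\'on's problem. Theorems~\ref{th:main}(b) and~\ref{th:methods} are proved in Section~\ref{sc:slow}, and Theorem~\ref{th:tv} in Section~\ref{sc:tv}.

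\section{Sparsity and flat directions of the penalty}\label{sc:flat}

The first lemma extends \eqref{eq:sparse} from a sublevel set to all of $X$. Drawing the functionals from a dense subspace is the idea behind \cite{FG18}.

\begin{lemma}\label{th:sharp}
Let $\xd$ be $J$-sparse and let $Z_0$ be a dense subspace of $Z$. Then $Z_0$ contains a subgradient of $J$ at $\xd$, and there are $\beta>0$ and $\psi_1,\ldots,\psi_m\in Z_0$ with
\begin{equation}\label{eq:sharp}
\beta\|h\|\leq J(\xd+h)-J(\xd)+\sum_{j=1}^m|\la\psi_j,h\ra|\qquad\text{for all }h\in X.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:sparse} survives if each $\psi_j$ is changed by at most $1/(2m)$ in norm and then doubled. So we may assume $\psi_j\in Z_0$. Write $\Psi h=(\la\psi_j,h\ra)_j\in\R^m$, let $|\Psi h|$ be its $\ell^1$-norm, and put $d(h)=J(\xd+h)-J(\xd)$.

The function $v(a)=\inf\{d(h):h\in X,\ \Psi h=a\}$ is finite and convex on the finite-dimensional space $\Psi(X)$, and $v(0)=0$ by \eqref{eq:sparse}. A subgradient of $v$ at $0$ provides a linear combination $\xi$ of the $\psi_j$ with
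\begin{equation}\label{eq:multiplier}
d(h)\geq\la\xi,h\ra\geq-C_1|\Psi h|\qquad\text{for all }h\in X.
\end{equation}

Fix $h_0\in X$ with $d_0:=-d(h_0)>0$. If $d(h)>0$, then by convexity $d$ is nonpositive at $(d_0h+d(h)h_0)/(d_0+d(h))$. Applying \eqref{eq:sparse} there, we obtain
\[
\|h\|\leq|\Psi h|+C_2\max\{d(h),0\},\qquad C_2:=\frac{\|h_0\|+|\Psi h_0|}{d_0}.
\]
For $d(h)\leq0$ this is \eqref{eq:sparse} itself. By \eqref{eq:multiplier} we have $\max\{d(h),0\}\leq d(h)+C_1|\Psi h|$. Dividing by $C_2$ and rescaling the $\psi_j$ gives \eqref{eq:sharp}.
\end{proof}

To disprove sparsity we use the following notion. An element $g\in Z^\ast$ is a \emph{flat direction} at $\xd$ if there are $h_t^+,h_t^-\in X$, defined for small $t>0$, such that
\[
h_t^\pm/t\to\pm g\ \text{weak*}\qquad\text{and}\qquad J(\xd+h_t^+)+J(\xd+h_t^-)\leq2J(\xd)+o(t)
\]
as $t\to0$. Let $G$ be the set of flat directions. In particular, $g\in G$ if $g$ is the weak* derivative at $t=0$ of a curve $x_t$ in $X$ with $x_0=\xd$, and $J(x_t)\leq f(t)$ for some $f$ that is differentiable at $0$ with $f(0)=J(\xd)$.

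\begin{lemma}\label{th:flat}
$G$ is a linear space. If $\xd$ is $J$-sparse, then $\dim G<\infty$.
\end{lemma}

\begin{proof}
Rescaling $t$ and exchanging $h_t^+$ with $h_t^-$ shows that $G$ is closed under scalar multiplication. By convexity of $J$ it is closed under midpoints.

Let \eqref{eq:sharp} hold and let $g\in G$ be annihilated by $\psi_1,\ldots,\psi_m$. Adding \eqref{eq:sharp} for $h_t^+$ and $h_t^-$ gives $\|h_t^+\|=o(t)$, so $g=0$. Hence $\dim G\leq m$.
\end{proof}

\begin{proposition}\label{th:examples}
\begin{itemize}
\item[(i)] For the $\ell^1$-norm and $Z=c_0$, an element is $J$-sparse if and only if it has finitely many nonzero components.
\item[(ii)] For the total mass $J(x)=|x|([0,1]^d)$ of Radon measures and $Z=C^2([0,1]^d)$, an element is $J$-sparse if and only if it is a finite linear combination of Dirac measures.
\item[(iii)] If $\dim X=\infty$ and $J$ is G\^ateaux differentiable at $\xd$, then $\xd$ is not $J$-sparse. This covers Hilbert space norms and $\ell^q$-penalties with $1<q<\infty$, even for finitely supported $\xd$.
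\item[(iv)] For the nuclear norm, with $Z$ the compact operators on $\ell^2$, no $\xd\neq0$ is $J$-sparse, not even one of rank one.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $\xd$ has finite support $S$, then $J(\xd+h)\leq J(\xd)$ implies $\sum_{k\notin S}|h_k|\leq\sum_{k\in S}|h_k|$. So $\|h\|\leq2\sum_{k\in S}|h_k|$. Conversely, the $k$-th unit sequence is flat whenever $\xd_k\neq0$.

(ii) For continuous $f$ the measure $f\xd$ is flat. So a $J$-sparse measure has finite support. Conversely, let $\xd=\sum_ia_i\delta_{t_i}$ with finitely many $a_i\neq0$. Choose a smooth $\sigma$ with $|\sigma|\leq1$ and $\sigma(t_i)=a_i/|a_i|$. Let $q(t)=c\prod_i|t-t_i|^2$, with $c>0$ such that $q\leq1$ on the cube, and let $\xi=\sigma(1-q)$. If $J(x)\leq J(\xd)$, then
\[
\int q\,d|x|\leq J(x)-\la\xi,x\ra\leq-\la\xi,x-\xd\ra.
\]
Each $\zeta\in Z$ is a linear combination of finitely many fixed smooth functions, with coefficients bounded by $C\|\zeta\|_Z$, plus a remainder which vanishes at the $t_i$ together with its gradient. The remainder is bounded pointwise by $C\|\zeta\|_Z\,q$. Pairing with $x-\xd$ gives \eqref{eq:sparse}. This use of a quadratic weight goes back to \cite{CF13}.

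(iii) Here $X\subseteq G$.

(iv) For skew-symmetric $S$ of finite rank, $J(e^{tS}\xd)$ is constant, so $S\xd\in G$. These elements form an infinite-dimensional space.
\end{proof}

By (i), Theorem~\ref{th:main} contains the linear rate of \cite{FG18} together with a converse.

\section{Proof part I: the linear rate}\label{sc:rate}

We prove Theorem~\ref{th:main}(a). Apply Lemma~\ref{th:sharp} with $Z_0=\cR_A$, where $A$ is the operator in (F2). The subgradient in $\cR_A$ gives \eqref{eq:sc}. We also obtain \eqref{eq:sharp}, together with a constant $\gamma_0$ such that $\sum_j|\la\psi_j,h\ra|\leq\gamma_0\|Ah\|_Y$ on $X$.

\begin{proposition}\label{th:vsc}
There is $\gamma>0$ such that all $x\in\cD$ with $J(x)\leq J(\xd)+1$ satisfy the variational source condition
\begin{equation}\label{eq:vsc}
\frac\beta2\|x-\xd\|\leq J(x)-J(\xd)+\gamma\|F(x)-F(\xd)\|_Y.
\end{equation}
\end{proposition}

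\begin{proof}
Write $h=x-\xd$. By (F2) there is $\rho>0$ such that $\|h\|\leq\rho$ implies
\[
\gamma_0\|Ah\|_Y\leq\gamma_0\|F(x)-F(\xd)\|_Y+\tfrac\beta2\|h\|.
\]
For such $h$, inequality \eqref{eq:sharp} gives \eqref{eq:vsc} with $\gamma=\gamma_0$.

Now let $\|h\|>\rho$. By (F1) there is $\varepsilon>0$, independent of $x$, such that $\|F(x)-F(\xd)\|_Y<\varepsilon$ implies $\sum_j|\la\psi_j,h\ra|\leq\beta\rho/2$. In that case \eqref{eq:sharp} gives \eqref{eq:vsc} even with $\gamma=0$.

Finally, $\frac\beta2\|h\|-J(x)+J(\xd)$ is bounded above on the sublevel set by some $B>0$. So for $\|F(x)-F(\xd)\|_Y\geq\varepsilon$ we have \eqref{eq:vsc} with $\gamma=B/\varepsilon$.
\end{proof}

The passage from \eqref{eq:vsc} to the rate is standard \cite{HM12}, and we include it for completeness. Put $r=\|F(x_\alpha^\delta)-y^\delta\|_Y$. Comparing $x_\alpha^\delta$ with $\xd$ in \eqref{eq:tikh} gives
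\begin{equation}\label{eq:min}
J(x_\alpha^\delta)-J(\xd)\leq\frac{\delta^p-r^p}{\alpha}.
\end{equation}
Under \eqref{eq:dp} the right-hand side is nonpositive, and \eqref{eq:vsc} yields
\[
\tfrac\beta2\|x_\alpha^\delta-\xd\|\leq\gamma(1+\tau)\delta.
\]
Under the a priori choice it is at most $\delta/c_1$, so \eqref{eq:vsc} applies for $\delta\leq c_1$. Using $\gamma r-r^p/\alpha\leq\gamma(\gamma\alpha)^{1/(p-1)}$ we find
\[
\frac\beta2\|x_\alpha^\delta-\xd\|\leq\frac{\delta^p-r^p}{\alpha}+\gamma(r+\delta)\leq\Bigl(\frac1{c_1}+\gamma+\gamma(\gamma c_2)^{\frac1{p-1}}\Bigr)\delta.
\]
This proves Theorem~\ref{th:main}(a).

Since nothing beyond differentiability is required of the nonlinearity, the theorem applies to Calder\'on's problem. Let $D\subset\R^d$, $d\geq3$, be a bounded smooth domain. Let $b_k\in C_c^2(D)$ satisfy $\|b_k\|_{C^2}\to0$, and assume that $Sx:=\sum_kx_kb_k$ is injective on $\ell^1$. Suitably scaled smooth orthonormal wavelets are an example. Fix $\sigma_0>0$ and put
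\[
\sigma_x=1+Sx,\qquad\cD=\{x\in\ell^1:\sigma_x\geq\sigma_0\}.
\]
Let $F(x)$ be the Dirichlet-to-Neumann map of $\dive(\sigma_x\nabla\,\cdot\,)$, as an element of the space $Y$ of bounded operators from $H^{1/2}(\partial D)$ to $H^{-1/2}(\partial D)$.

\begin{corollary}\label{th:calderon}
Let $J=\|\cdot\|_{\ell^1}$ and let $\xd\in\cD\setminus\{0\}$ have finitely many nonzero components. Then \eqref{eq:tikh} has minimizers, and for both parameter choices
\[
\|x_\alpha^\delta-\xd\|_{\ell^1}+\|\sigma_{x_\alpha^\delta}-\sigma_{\xd}\|_{C^2(\overline D)}=\cO(\delta).
\]
\end{corollary}

\begin{proof}
We use three known facts, see \cite{SU87,FSU25}.
\begin{itemize}
\item The Dirichlet-to-Neumann map is a Fr\'echet differentiable function of the uniformly positive conductivity $\sigma\in L^\infty(D)$. Its derivative in direction $a$ is the form $\int_Da\nabla u\cdot\nabla v$, where $u,v$ are the solutions of the conductivity equation with the given boundary values.
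\item It determines positive conductivities in $C^2(\overline D)$.
\item For $q\in L^\infty(D)$, the products of two $H^1$-solutions of $\Delta w=qw$ span a dense subspace of $L^1(D)$.
\end{itemize}
On bounded sets, $S$ is continuous from the weak* topology into $C^2(\overline D)$. With the first two facts this gives the existence of minimizers and (F1). The derivative $A=F'(\xd)$ maps the unit sequences to a null sequence in $Y$, so it is weak*-to-weak continuous. For (F2) it remains to show that $A$ is injective.

Let $Ah=0$, and put $\sigma=\sigma_{\xd}$ and $b=Sh/\sigma$. Then $b$ is a $C^2$-limit of compactly supported functions. Integration by parts gives, for all solutions $u,v$,
\[
\int_Duv\dive(\sigma\nabla b)=2\int_D\sigma b\,\nabla u\cdot\nabla v=0.
\]
The functions $w=\sqrt\sigma\,u$ are exactly the solutions of $\Delta w=qw$ with $q=\Delta\sqrt\sigma/\sqrt\sigma$. Hence $\dive(\sigma\nabla b)=0$. Since $b$ vanishes on $\partial D$, we get $b=0$ and thus $h=0$.
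\end{proof}

Under smoothness bounds alone, stability for this problem is no better than logarithmic \cite{Man01}. The rates for sparsity regularization in \cite{JM12} assume a source condition. In contrast to stability estimates on a given finite-dimensional space, Corollary~\ref{th:calderon} needs no knowledge of the number or the location of the nonzero coefficients.

\section{Proof part II: arbitrarily slow convergence}\label{sc:slow}

A generic $A=(\psi_k)\in\cK$ is injective and $Z$-injective. Indeed, for $\zeta\in Z$ and $\varepsilon>0$, the set of $A$ for which the span of the $\psi_k$ has distance less than $\varepsilon$ from $\zeta$ is open. It is also dense, because we may truncate a sequence and append a small multiple of $\zeta$. It suffices to intersect countably many of these sets.

\begin{lemma}\label{th:generic}
Let $H\subseteq Z^\ast\setminus\{0\}$, and suppose that no finite family in $Z$ satisfies $\|h\|\leq\sum_j|\la\psi_j,h\ra|$ for all $h\in H$. Let $e:H\to(0,\infty)$ be any function and let $\varphi$ be a rate function. Then for generic $A\in\cK$ and every $n\in\N$ there are $h\in H$ and $\delta\in(0,1/n)$ with
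\begin{equation}\label{eq:generic}
\|Ah\|_{\ell^2}<\delta\qquad\text{and}\qquad e(h)>n\,\varphi(\delta).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $n$, the operators admitting such $h$ and $\delta$ form an open set. Since $\varphi(\delta)\to0$, this set contains every operator which annihilates some $h\in H$. We show that these operators are dense.

Take a finite sequence $(\psi_1,\ldots,\psi_m,0,\ldots)$ and $\varepsilon>0$. The hypothesis, applied to the $\psi_j/\varepsilon$, gives $h\in H$ with $\sum_j|\la\psi_j,h\ra|<\varepsilon\|h\|$. Choose $\zeta\in Z$ with $\|\zeta\|_Z\leq2$ and $\la\zeta,h\ra=\|h\|$. The functionals
\[
\psi_j-\frac{\la\psi_j,h\ra}{\|h\|}\,\zeta,\qquad j=1,\ldots,m,
\]
annihilate $h$, and they define an element of $\cK$ within distance $2\varepsilon$ of the given one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
The set $H=\{h\in X:J(\xd+h)<J(\xd)\}$ is nonempty. By convexity, every $h$ with $J(\xd+h)\leq J(\xd)$ is a norm limit of elements of $H$. Since $\xd$ is not $J$-sparse, $H$ satisfies the hypothesis of the lemma. For $h\in H$ put
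\[
e(h)=\min\bigl\{\dist\bigl(\xd,\{x\in X:J(x)\leq J(\xd+h)\}\bigr),\ J(\xd)-J(\xd+h)\bigr\}.
\]
This is positive because sublevel sets are closed. Apply the lemma with the rate function $\varphi(t)+t$, and let $h_n$ and $\delta_n$ satisfy \eqref{eq:generic}.

The data $y^{\delta_n}=A(\xd+h_n)$ have noise level at most $\delta_n$. For every $\alpha>0$, comparison with $\xd+h_n$ in \eqref{eq:tikh} shows $J(x_\alpha^{\delta_n})\leq J(\xd+h_n)$. Therefore
\[
\|x_\alpha^{\delta_n}-\xd\|\geq e(h_n)>n\,\varphi(\delta_n).
\]
The source condition \eqref{eq:sc} would give $n\delta_n<J(\xd)-J(\xd+h_n)\leq\|\eta\|_{\ell^2}\,\delta_n$ for all $n$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:methods}]
(a) Closures and subsets of finitely determined sets are finitely determined. So we can write $M=\bigcup_nM_n$ with closed, finitely determined $M_n$. As in Lemma~\ref{th:sharp} the functionals can be taken from $\cR_A$, which gives
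\[
\|x-x'\|\leq C_n\|A(x-x')\|_Y\qquad\text{for }x,x'\in M_n.
\]
Given $\delta$ and $y$, take the least $n$ for which some $x\in M_n$ satisfies $\|Ax-y\|_Y\leq\delta$, and let $R(\delta,y)$ be such an $x$. If there is no such $n$, put $R(\delta,y)=0$.

If $\xd\notin M_n$, then $\inf_{x\in M_n}\|A(x-\xd)\|_Y>0$. Otherwise a minimizing sequence would be a Cauchy sequence, and its limit in $M_n$ would agree with $\xd$ on the dense space $\cR_A$. Now let $\xd\in M_{n_0}$ and $\|y-A\xd\|_Y\leq\delta$. The selected $n$ is at most $n_0$, and for small $\delta$ the set $M_n$ contains $\xd$. The error is then at most $2\delta\max_{n\leq n_0}C_n$.

(b) Call a set \emph{small} if it is a countable union of finitely determined sets. Some closed separable $M'\subseteq M$ is not small. The union $U$ of all small relatively open subsets of $M'$ is small, because countably many of them cover it. So $P=M'\setminus U$ is closed and nonempty, and no nonempty relatively open subset of $P$ is small.

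Let $(V_i)$ be a countable base of $P$ consisting of nonempty sets. Apply Lemma~\ref{th:generic} to each of the sets $\{x-x':x,x'\in V_i,\ x\neq x'\}$, with $e(h)=\|h\|$. For generic $A$ and all $i,n$ we obtain $x,x'\in V_i$ and $\delta<1/(2n)$ with
\begin{equation}\label{eq:pair}
\|A(x-x')\|_{\ell^2}<\delta\qquad\text{and}\qquad\|x-x'\|>2n\,\varphi(\delta).
\end{equation}
Suppose that $R$ has rate $\varphi$ at all points of $P$. Let $P_n$ be the set of $x\in P$ with $\|R(\delta,y)-x\|\leq n\varphi(\delta)$ whenever $\|y-Ax\|_{\ell^2}\leq\delta\leq1/n$. These sets cover $P$, so by Baire's theorem some $P_n$ is dense in some $V_i$. The inequalities in \eqref{eq:pair} are strict, so we may assume $x,x'\in P_n$. Then both points lie within $n\varphi(\delta)$ of $R(\delta,Ax')$, which contradicts \eqref{eq:pair}.

For the last assertion, note that the functionals in \eqref{eq:sparse} can be taken from a fixed countable dense subset of $Z$. If two elements satisfy \eqref{eq:sparse} with the same functionals, then one of them lies in the sublevel set of the other. So the elements belonging to one finite family form a finitely determined set.
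\end{proof}

\section{Proof part III: total variation}\label{sc:tv}

In this section $J$ is given by \eqref{eq:tv}. We write $w^\perp=(-w_2,w_1)$ and $|w|_N=N(w^\perp)$, and $\cH^1_E$ denotes length measure on a set $E$.

\begin{proposition}
If $\ud$ is $J$-sparse, then conditions (i)--(iii) of Theorem~\ref{th:tv} hold.
\end{proposition}

\begin{proof}
By Lemma~\ref{th:flat} we have $\dim G<\infty$, and \eqref{eq:sharp} provides a constant $\Lambda$ with
\begin{equation}\label{eq:lambda}
J(\ud)-J(\ud+h)\leq\Lambda\|h\|_{L^1}\qquad\text{for all }h\in X.
\end{equation}

We work with winding numbers. For a closed Lipschitz curve $\gamma$ in $\Omega$, the winding number $w_\gamma$ belongs to $X$, and $Dw_\gamma$ is the image of the measure $(\gamma')^\perp ds$ under $\gamma$. Hence
\[
J(w_\gamma)\leq L(\gamma):=\int|\gamma'|_N\,ds,
\]
with equality for Jordan curves. For $\psi\in Z$ and $\Phi(x)=\int_0^{x_1}\psi(r,x_2)\,dr$ we have $\la\psi,w_\gamma\ra=\int\Phi(\gamma)\gamma_2'\,ds$. For a periodic Lipschitz field $V$, differentiation and integration by parts give
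\begin{equation}\label{eq:variation}
\frac{d}{dt}\Big|_{t=0}\la\psi,w_{\gamma+tV}\ra=\int\psi(\gamma)\det(V,\gamma')\,ds.
\end{equation}

\emph{Step 1: finitely many curves.}
Let $f$ be Lipschitz with $f(0)=0$. By the anisotropic coarea formula \cite{AB94}, for small $|t|$,
\[
J(\ud+tf(\ud))=\int_\R(1+tf'(s))\operatorname{Per}_N(\{\ud>s\})\,ds,
\]
where $\operatorname{Per}_N$ is the perimeter associated with $N$. This is affine in $t$, so $f(\ud)\in G$. Hence $\ud$ takes only finitely many values. It is therefore a finite linear combination of the indicator functions of the bounded level sets $\{\ud\geq s\}$, $s>0$, and $\{\ud\leq s\}$, $s<0$. By the coarea formula, $J$ is additive along this decomposition.

We use the following result from \cite[Corollary~1]{ACMM01}. Up to an $\cH^1$-null set, the essential boundary of a bounded planar set $E$ of finite perimeter is the union of countably many rectifiable Jordan curves $\gamma_i$, any two of which meet in an $\cH^1$-null set, and with suitable orientations $\mathbf 1_E=\sum_iw_{\gamma_i}$. Applied to the level sets, it yields Jordan curves in the support of $\ud$ and numbers $c_i>0$ with
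\begin{equation}\label{eq:decomposition}
\ud=\sum_ic_iw_{\gamma_i}\qquad\text{and}\qquad J(\ud)=\sum_ic_iL(\gamma_i).
\end{equation}
It follows that $J(\ud+tw_{\gamma_i})\leq J(\ud)+tL(\gamma_i)$ for $t\geq-c_i$, so $w_{\gamma_i}\in G$. The $w_{\gamma_i}$ which stem from one level set have mutually singular gradients and are thus linearly independent. So the sums in \eqref{eq:decomposition} are finite.

\emph{Step 2: the curves are polygons.}
Let $\gamma=\gamma_i$, parametrized by arc length on $[0,\ell]$. By \eqref{eq:decomposition},
\[
J\bigl(\ud+c_i(w_{\gamma+tV}-w_\gamma)\bigr)\leq J(\ud)+c_i\bigl(L(\gamma+tV)-L(\gamma)\bigr).
\]
Together with \eqref{eq:variation} this shows:
\begin{equation}\label{eq:test}
\text{if $t\mapsto L(\gamma+tV)$ is differentiable at $0$, then }\det(V,\gamma')\,\cH^1_\gamma\in G.
\end{equation}

Call $s\in(0,\ell)$ a \emph{bend} if there is no neighbourhood of $s$ on which $\gamma'$ is constant almost everywhere. Let $I$ be an open interval containing a bend. Then $\gamma'$ is not almost everywhere parallel to a single vector on $I$, because an injective unit speed arc within a line has constant derivative. Consequently $b\mapsto\int_Ib\gamma'\,ds$ maps $L^\infty(I)$ onto $\R^2$.

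Take three disjoint intervals $I_1<I_2<I_3$ of this kind and a vector $v\neq0$. Choose a bounded function $b$ which vanishes outside $I_1\cup I_3$ and satisfies
\[
\int_{I_1}b\gamma'\,ds=v=-\int_{I_3}b\gamma'\,ds.
\]
The field $V(s)=\int_0^sb\gamma'$ vanishes before $I_1$ and after $I_3$, and it equals $v$ on $I_2$. Since $(\gamma+tV)'=(1+tb)\gamma'$, the length $L(\gamma+tV)$ is affine in $t$ near $0$, whatever the norm $N$ is. By \eqref{eq:test} we obtain a flat direction. It is nonzero, because $\det(v,\gamma')$ does not vanish almost everywhere on $I_2$.

Infinitely many bends would give arbitrarily many such directions on disjoint arcs, contradicting $\dim G<\infty$. So $\gamma$ is a polygon.

Moreover, $N$ is not differentiable at the normal of any side of $\gamma$. Otherwise \eqref{eq:test} would apply, by dominated convergence, to all smooth $V$ supported in that side, and again $\dim G=\infty$.

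\emph{Step 3: corners.}
After subdividing the sides we have
\begin{equation}\label{eq:edges}
D\ud=\sum_ea_e\,\tau_e^\perp\,\cH^1_e,
\end{equation}
with weights $a_e>0$ and finitely many oriented edges $e$, which have unit tangents $\tau_e$ and meet only at their endpoints. By \eqref{eq:decomposition}, the incoming and the outgoing edges at a vertex have the same total weight. So both kinds occur at each vertex. Let $a=\min_ea_e$.

Consider an incoming edge with tangent $\tau$ and an outgoing edge with tangent $\tau'$ at a vertex $z$. For small $s,t>0$, let $P$ be a polygonal path in $\Omega$ from $z-t\tau$ to $z+s\tau'$. Close it to a curve $\gamma$ by returning through $z$ along the two edges. Adding $aw_\gamma$ to $\ud$ lowers the weight on these parts of the edges by $a$ and puts weight $a$ on $P$. Thus
\begin{equation}\label{eq:surgery}
J(\ud+aw_\gamma)\leq J(\ud)+a\bigl(L(P)-t|\tau|_N-s|\tau'|_N\bigr).
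\end{equation}
Take $s=t$ and let $P$ be a segment. Then $\|w_\gamma\|_{L^1}\leq t^2$, so \eqref{eq:lambda} and $t\to0$ give
\begin{equation}\label{eq:linear}
|\tau+\tau'|_N=|\tau|_N+|\tau'|_N.
\end{equation}
By convexity, $|\cdot|_N$ is then linear on the convex cone spanned by $\tau$ and $\tau'$.

Following the oriented edges we find a closed cycle. The cones spanned by its consecutive tangents meet the unit circle in a closed connected set. This set does not lie in an open half circle, because the edge vectors of the cycle add up to zero. So it contains a closed half circle. By symmetry, the plane is covered by finitely many cones on each of which $N$ is linear. Hence $N$ is the support function of a centrally symmetric polygon. Such a polygon is a sum of segments $[-\theta_k,\theta_k]$, which proves (i).

This norm is differentiable at every vector that is not orthogonal to some $\theta_k$. By Step 2, every edge is therefore parallel to some $\theta_k$, which proves (ii).

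\emph{Step 4: signs.}
We have $\theta_k\cdot\tau^\perp=\det(\tau,\theta_k)$. So \eqref{eq:linear} means that
\begin{equation}\label{eq:signs}
\det(\tau,\theta_k)\det(\tau',\theta_k)\geq0\qquad\text{for all }k,
\end{equation}
whenever $\tau$ is incoming and $\tau'$ is outgoing at the same vertex.

Suppose that (iii) fails for some $k$. By \eqref{eq:edges}, two edges at some vertex $z$ have tangents with $\det(\tau_1,\theta_k)>0>\det(\tau_2,\theta_k)$. By \eqref{eq:signs} they are of the same kind. Passing to $-\ud$ if necessary, we may assume that both are incoming. Let $\tau_0$ be the tangent of an outgoing edge at $z$. Then \eqref{eq:signs} forces $\det(\tau_0,\theta_k)=0$. Hence $\det(\tau_0,\tau_1)$ and $\det(\tau_0,\tau_2)$ are nonzero and have opposite signs.

Fix a small $s>0$. For $i=1,2$ apply \eqref{eq:surgery} with $\tau=\tau_i$, $\tau'=\tau_0$ and the path
\[
P:\quad z-t\tau_i\ \to\ z-t\tau_i+s\tau_0\ \to\ z+s\tau_0.
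\]
Its length is $t|\tau_i|_N+s|\tau_0|_N$, so $J(\ud+aw_\gamma)\leq J(\ud)$. The curve $\gamma$ bounds a thin parallelogram, and
\[
w_\gamma/t\to\det(\tau_0,\tau_i)\,\cH^1_{[z,z+s\tau_0]}\qquad\text{weak* as }t\to0.
\]
Both signs occur, so after rescaling $t$ we see that $\cH^1_{[z,z+s\tau_0]}\in G$ for all small $s>0$. This contradicts $\dim G<\infty$ and proves (iii).
\end{proof}

For the converse we bound weighted variations by single functionals, as is done for $N(v)=|v_1|+|v_2|$ in \cite{HW22}. We then solve a divergence equation locally, up to a finite-dimensional remainder.

\begin{proposition}
If conditions (i)--(iii) of Theorem~\ref{th:tv} hold, then $\ud$ is $J$-sparse.
\end{proposition}

\begin{proof}
Write $\partial_k=\theta_k\cdot\nabla$, so that $J(u)=\sum_k|\partial_ku|(\R^2)$. Let $S_k^\pm$ be the supports of the positive and the negative part of $\partial_k\ud$, and let $S_k=S_k^+\cup S_k^-$. By (ii), $D\ud$ has the form \eqref{eq:edges}, and $S_k$ is the union of the edges which are not parallel to $\theta_k$. Throughout, $u\in X$ satisfies $J(u)\leq J(\ud)$, and $h=u-\ud$. Constants and auxiliary functions do not depend on $u$.

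\emph{Step 1: weighted variations.}
Fix $k$, and let $q\in C_c^\infty(\R^2)$ satisfy $0\leq q\leq1$ and $q=0$ on $S_k$. We claim that there is $\xi\in Z$ with
\begin{equation}\label{eq:weighted}
\int q\,d|\partial_ku|\leq|\la\xi,h\ra|.
\end{equation}
By (iii) there are $\sigma_l\in C_c^\infty(\R^2)$ with $|\sigma_l|\leq1$ and $\sigma_l=\pm1$ on $S_l^\pm$. Put
\[
\xi=-\sum_l\partial_l\sigma_l+\partial_k(q\sigma_k).
\]
Integration by parts gives $\la\xi,\ud\ra=J(\ud)$ and $\la\xi,u\ra\leq J(u)-\int q\,d|\partial_ku|$. The claim follows.

\emph{Step 2: local coordinates.}
The edges through any point $z$ have at most two directions. Suppose instead that three of them are parallel to distinct $\theta_i,\theta_k,\theta_l$, and let $\nu_i,\nu_k,\nu_l$ be their normals from \eqref{eq:edges}. These normals satisfy a linear relation with three nonzero coefficients. Two of the coefficients have the same sign, say those of $\nu_k$ and $\nu_l$. Multiplying the relation by $\theta_i$ shows that the nonzero numbers $\theta_i\cdot\nu_k$ and $\theta_i\cdot\nu_l$ have opposite signs. Then $z\in S_i^+\cap S_i^-$, contradicting (iii).

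Thus each $z\in\overline\Omega$ is the centre of a parallelogram
\[
Q=\{z+r(s_1\theta_k+s_2\theta_l):|s_1|,|s_2|<1\},\qquad k\neq l,\quad r>0,
\]
with $S_k\cap Q\subseteq\{s_1=0\}$ and $S_l\cap Q\subseteq\{s_2=0\}$. Cover $\overline\Omega$ by finitely many of these, and take $\chi_Q\in C_c^\infty(Q)$ with $\sum_Q\chi_Q=1$ on $\overline\Omega$.

\emph{Step 3: the divergence equation.}
Let $\zeta\in Z$ with $\|\zeta\|_Z\leq1$, and extend it to $\R^2$ with $C^1$-norm at most $C$. Fix $Q$ and regard $f=\chi_Q\zeta$ as a function of $(s_1,s_2)$. It is supported in $[-\rho,\rho]^2$ for some $\rho\in(0,1)$ which does not depend on $\zeta$.

For functions $g$ of one variable consider the functionals
\[
\lambda_1(g)=g(0),\qquad\lambda_2(g)=\int_{-1}^0g,\qquad\lambda_3(g)=\int_0^1g.
\]
Choose $b_1,b_2,b_3\in C_c^\infty(-\rho,\rho)$ such that $\lambda_i(b_j)$ is $1$ for $i=j$ and $0$ otherwise, and put
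\[
\Pi g=\sum_{j=1}^3\lambda_j(g)\,b_j,\qquad Wg(s)=\int_0^s(g-\Pi g).
\]
All three functionals vanish on $g-\Pi g$. So if $g\in C^1$ is supported in $[-\rho,\rho]$, then $Wg$ is supported there as well, and $|Wg(s)|\leq C\|g\|_{C^1}s^2$.

Let $\Pi_i$ and $W_i$ act in the variable $s_i$. With $w_1=W_1f$ and $w_2=W_2\Pi_1f$ we have
\begin{equation}\label{eq:div}
f=\Pi_2\Pi_1f+\frac{\partial w_1}{\partial s_1}+\frac{\partial w_2}{\partial s_2}=\Pi_2\Pi_1f+r\,\partial_kw_1+r\,\partial_lw_2.
\end{equation}
The first term is a linear combination of the nine functions $b_i(s_1)b_j(s_2)$, with coefficients bounded by $C$. The functions $w_1,w_2$ belong to $C_c^1(Q)$ and satisfy $|w_i|\leq Cq_i$. Here $q_i=s_i^2\chi$ for a fixed $\chi\in C_c^\infty(Q)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\rho,\rho]^2$.

Since $q_1$, and with it $w_1$, vanishes on $S_k$, we obtain
\[
\Bigl|\int h\,\partial_kw_1\,dx\Bigr|=\Bigl|\int w_1\,d\partial_ku\Bigr|\leq C\int q_1\,d|\partial_ku|.
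\]
The same holds for $w_2$, $q_2$ and $\partial_l$. By \eqref{eq:weighted} and \eqref{eq:div}, there are eleven elements $\psi_{Q,j}\in Z$, independent of $\zeta$ and $u$, with
\[
|\la\chi_Q\zeta,h\ra|\leq\sum_j|\la\psi_{Q,j},h\ra|.
\]
Summing over $Q$ and taking the supremum over $\zeta$ gives \eqref{eq:sparse}.
\end{proof}

\section{Remarks and open questions}

For linear problems, the proof of Theorem~\ref{th:main}(a) uses only the finitely many functionals in \eqref{eq:sharp}. Suppose that a sequence of linear measurements spans a dense subspace of $Z$. Then a $J$-sparse solution is recovered with error $\cO(\delta)$ from a sufficiently long finite part of that sequence.

Sparsity depends on $Z$, which fixes both the error norm and the meaning of injectivity. In Theorem~\ref{th:tv}, a weak*-to-weak continuous operator has to be injective on the distributions in $C^1(\overline\Omega)^\ast$, and not merely on functions. The lower bound of Theorem~\ref{th:main}(b) carries over to every stronger norm, in this case to $L^1(\Omega)$. It concerns generic operators, and it does not exclude good rates for a particular operator at a solution that is not sparse.

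The order in Theorem~\ref{th:main}(a) is independent of the operator, but the constant is not, and we have given no bound for it. For severely ill-posed problems it must be expected to grow quickly with the complexity of the solution. We have also not addressed the case of non-injective operators, which is raised in \cite{FG18}.

The necessity proof for Theorem~\ref{th:tv} relies on planar curves. We do not know which images are sparse for polyhedral norms in three or more dimensions, or for penalties of second order such as total generalized variation. Another open question is whether Corollary~\ref{th:calderon} has a counterpart for total variation and polygonal inclusions. There, condition (F2) cannot be expected, because the data depend nonlinearly on the profile of a thin transition layer.

\end{document}
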